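\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\WCP}{\mathbb{WCP}^1}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\tx}{\tilde{x}}

\title{\bf A direct proof of the Martelli--Sparks\\ resolution theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Martelli and Sparks found explicit Ricci-flat K\"ahler metrics on three
families of partial resolutions of the cones over the Sasaki-Einstein manifolds
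$Y^{p,k}(V)$, where $V$ is any K\"ahler-Einstein manifold of positive curvature.
We give a short, self-contained proof of their three theorems. The metrics are
written down on the required complex spaces from the start, and the three families
become cases of one formula. The Ricci-flat equation then says that a certain map of
two real variables has non-zero Jacobian, so regularity follows from the inverse
function theorem. The proof also covers some parameter values that the original
argument does not reach.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

\subsection{Introduction}

A compact Riemannian manifold $(L,g_L)$ is called Sasaki-Einstein when
\[
g_C=\dd R^2+R^2g_L
\]
is a Ricci-flat K\"ahler metric on $\R_+\times L$. One would like to replace the tip
$R=0$ by something less singular, keeping the metric Ricci-flat, K\"ahler and close to
$g_C$ for large $R$. When $L$ is the circle bundle in the canonical bundle of a
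K\"ahler-Einstein manifold, the Calabi ansatz \cite{Calabi} does this. That ansatz
needs the Reeb orbits to close. They need not close on the manifolds $Y^{p,k}(V)$ that
Gauntlett, Martelli, Sparks and Waldram \cite{GMSW} attached to each K\"ahler-Einstein
manifold $V$ of positive curvature.

Some of the cones over these manifolds were resolved explicitly in \cite{OY,LP}.
Martelli and Sparks \cite{MS} then obtained three families of partial resolutions for
arbitrary $V$. They begin with a local metric admitting a Hamiltonian two-form
\cite{ACG,CLP}, find the parameters and periods for which it closes up, and identify
the resulting space one family at a time. For $V=\mathbb{CP}^1$, related metrics were
found in \cite{BGG} using the symplectic potentials of Guillemin and Abreu
\cite{Guillemin,Abreu}. Cifarelli \cite{Cifarelli}, building on \cite{AC}, has reproved
and extended the case of vector bundles. There the metric is built on a symplectic fibre
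and the complex structure is identified afterwards. There are also general existence
theorems for asymptotically conical Ricci-flat metrics \cite{vC,Goto,CH,Faulk}. These
rest on the analysis of the complex Monge-Amp\`ere equation and do not give the metrics
explicitly.

\subsection{Summary}

We run the construction of \cite{MS} in the opposite direction. We start from the complex
space named in each theorem, so that the periods and the topology are given in advance,
and we define the separating variables $x,y$ as functions on it. What must be proved is
that the map from $(x,y)$ to the squared norms of the two fibre coordinates is
invertible, boundary included. Its Jacobian is given by the identity (\ref{key}), which
is the Ricci-flat equation itself, and the inverse function theorem applies. Of the two
metric parameters, one is the zero of a monotonic integral and the other solves a linear
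equation.

The metrics are those of \cite{MS}, and the parameter $\beta$ used below comes from the
appendix of that paper. The formulae of section \ref{sec:form} are special cases of those
in \cite{ACG}; we verify them directly. Lemma \ref{lem:roots} is an instance of volume
minimisation \cite{MSY}, and a similar monotonic integral appears in \cite{MN}. The
boundary behaviour that we check is the counterpart in complex coordinates of the
Guillemin-Abreu condition. Our contribution is the global argument, which treats the
three families together. It includes the cases of Theorem \ref{thm:canonical} discussed
in the appendix, where the formula used in \cite{MS} breaks down.

Throughout, $(V,g_V)$ is a complete K\"ahler-Einstein manifold of positive Ricci
curvature. It is compact by Myers' theorem. We write $n$ for its complex dimension and
$I$ for its Fano index, and we fix positive integers $p,k$ with
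\[
pI/2<k<pI~.
\]
The orbifold $\WCP_{[a,b]}$ is the Riemann sphere with two orbifold points, of orders $a$
and $b$, not necessarily coprime. The cone $\C_V$ is $K_V$ with its zero section collapsed
to a point. We call $g$ \emph{asymptotic} to $g_C$ if, after a diffeomorphism outside a
compact set, $|\nabla^l(g-g_C)|_{g_C}=O(R^{-2-l})$ for all $l\ge0$. The following
statements are numbered as in \cite{MS}. In each of them the metric is given by
(\ref{omega}).

\begin{theorem}\label{thm:small}
Let $\Z_p\subset U(1)\subset SU(2)$ act on $\C^2$ in the standard way. Consider the
$\C^2/\Z_p$ bundle over $V$ associated to $K_V\oplus K_V^{k/I}$ by the torus action
\[
(\theta_1,\theta_2)\cdot(z_1,z_2)=
\big(e^{i\theta_1-i\theta_2/p}z_1,\;e^{i\theta_2/p}z_2\big)~.
\]
Its total space carries an explicit complete Ricci-flat K\"ahler orbifold metric,
asymptotic to the cone over $Y^{p,k}(V)$.
\end{theorem}

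\begin{corollary}\label{cor:small}
For each integer $0<m<I/2$, the total space of $K_V^{m/I}\oplus K_V^{(I-m)/I}$ carries an
explicit smooth complete Ricci-flat K\"ahler metric, asymptotic to the cone over
$Y^{1,I-m}(V)$.
\end{corollary}

\begin{theorem}\label{thm:flip}
Let $d$ be an integer with $p/2<d<p$, and let $W=\WCP_{[d,p-d]}$. The space
$K_W\times_{U(1)}\C_V$ carries an explicit complete Ricci-flat K\"ahler metric, smooth away
from the tips of the fibres and asymptotic to the cone over $Y^{p,Id}(V)$. Along the tips
it is modelled, in orbifold charts, on the product of a smooth K\"ahler orbifold metric on
$W$ with the Ricci-flat cone metric on $\C_V$.
\end{theorem}

The last sentence, made precise in (\ref{tip}), is the sense in which \cite{MS} calls this
an orbifold metric. The cone $\C_V$ is not itself an orbifold in general.

\begin{theorem}\label{thm:canonical}
Let $r$ be an integer with $0<r<k/I$, let $m=k-rI$, and let
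\[
M=K_V^{m/I}\times_{U(1)}\WCP_{[r,p-r]}~,
\]
where the section with normal fibre $\C/\Z_{p-r}$ has normal bundle $K_V^{m/I}$. Then $M$
is a Fano orbifold, and the total space of $K_M$ carries an explicit complete Ricci-flat
K\"ahler orbifold metric, asymptotic to the cone over $Y^{p,k}(V)$.
\end{theorem}

\begin{corollary}\label{cor:canonical}
For each integer $0<m<I$, the canonical bundle of the Fano manifold
$\mathbb{P}_V(\mathcal{O}\oplus K_V^{m/I})$ carries an explicit smooth complete Ricci-flat
K\"ahler metric, asymptotic to the cone over $Y^{2,m+I}(V)$.
\end{corollary}

\section{Local metrics}

In this section we describe the spaces and write down a Ricci-flat K\"ahler form on them
locally. The symbol $\doteq$ means equality up to a non-zero constant factor, and the
index $j$ takes the values $1,2$.

\subsection{Complex structure}\label{sec:complex}

The Ricci form $\rho$ of $V$ is the K\"ahler form of a multiple $g_\rho$ of $g_V$. In local
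holomorphic coordinates on $V$ write $\dd w=\dd w_1\wedge\dots\wedge\dd w_n$ and
$\rho^n=e^{-f}\,i^{n^2}\dd w\wedge\dd\bar w$. The Einstein condition reads
$i\del\delb f=\rho$. Put
\[
\kappa_1=1-\frac{k}{pI}~,\qquad \kappa_2=\frac{k}{pI}~,\qquad\mbox{so that}\quad
0<\kappa_1<\kappa_2~,\quad\kappa_1+\kappa_2=1~.
\]

Let $\cX_0$ be the space in Theorem \ref{thm:small}. On it $z_1z_2$ is a fibre coordinate
for $K_V$, and $z_j^p$ is a fibre coordinate for $K_V^{p\kappa_j}$. Hence
\[
\Omega=\dd z_1\wedge\dd z_2\wedge\dd w~,\qquad
\|z_j\|^2=e^{t_j}=|z_j|^2e^{\kappa_jf}
\]
are globally defined. On the open set $\cX^\circ=\{z_1z_2\ne0\}$ we have
$i\del\delb t_j=\kappa_j\rho$.

For an integer $0<r\le k/I$, define $M$ as in Theorem \ref{thm:canonical} and let
$\cX_r=K_M$. For every $r$, including $r=0$, put
\[
r_1=p-r~,\qquad r_2=r~.
\]
If $\sigma$ is the fibre coordinate on $K_V^{m/I}$, then $M$ has two orbifold charts, with
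$\sigma=\zeta_1^{r_1}=\zeta_2^{-r_2}$. Over $\sigma\ne0,\infty$ a point of $K_M$ has the form
$q\,\dd\log\sigma\wedge\dd w$, where $q$ is a fibre coordinate for $K_V$. Thus
$\chi_j=q/\zeta_j$ is a fibre coordinate for $K_M$ in the $j$th chart, and
$(\zeta_j,\chi_j)\in\C^2/\Z_{r_j}$. Setting $z_1z_2=q$ and $z_2^p=q^r\sigma$ gives
\begin{equation}\label{charts}
z_1z_2=\zeta_j\chi_j~,\qquad z_j^p=\chi_j^{r_j}~,\qquad
\Omega\doteq\dd\zeta_j\wedge\dd\chi_j\wedge\dd w~.
\end{equation}
This identifies $K_M\setminus M$ with the smooth manifold $\cX_0\setminus V$. In particular
$\cX^\circ$ is dense in every $\cX_r$, and $\Omega$ has no zeroes on $\cX_r$. The functions
\begin{equation}\label{norms}
\|\chi_j\|^2=e^{pt_j/r_j}~,\qquad \|\zeta_j\|^2=e^{t_1+t_2-pt_j/r_j}
\end{equation}
equal $|\chi_j|^2$ and $|\zeta_j|^2$ times smooth positive functions of $w$.

So in each chart of each $\cX_r$, the squared norms of the two fibre coordinates are smooth
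functions with values in $[0,\infty)^2$. These quadrants are charts for the quotient $B_r$
of a fibre of $\cX_r\to V$ by the compact two-torus, and the norms define a proper map
$\cX_r\to B_r$. The space $B_r$ is a closed quadrant if $r=0$ and a closed half-strip if
$r>0$. Its interior is the $(t_1,t_2)$-plane, and $e^{t_1},e^{t_2}$ are continuous on all of it.

\subsection{The K\"ahler form}\label{sec:form}

Take constants $x_0\ge0$, $\beta\in\R$ and $0<y_1<1<y_2$ such that the numbers
$\lambda_j=\kappa_j/y_j$ add up to $1$. Their values are fixed in section \ref{sec:zeroes}.
Define $\Delta=x-\beta y$ and
\[
P(x)=x^nX(x)=\int_{x_0}^xu^n(u-\beta)\,\dd u~,\qquad
Q(y)=y^nY(y)=\int_{y_1}^yu^n(1-u)\,\dd u~.
\]
We work where $x,y,X,Y,\Delta$ are all positive. Define a map $T:(x,y)\mapsto(t_1,t_2)$ by
\begin{equation}\label{T}
\dd t_j=\lambda_j\Big[(x-\beta y_j)\frac{\dd x}{X}-(y-y_j)\frac{\dd y}{Y}\Big]~.
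\end{equation}
Since $\sum\lambda_j=\sum\lambda_jy_j=1$, these two forms add up to $\dd\log(PQ)$. We choose
the constants of integration so that $e^{t_1+t_2}=PQ$. Their wedge product is
$\lambda_1\lambda_2(y_2-y_1)\Delta\,\dd x\wedge\dd y/(XY)$, and therefore
\begin{equation}\label{key}
e^{t_1+t_2}\,\dd t_1\wedge\dd t_2\;\doteq\;(xy)^n\Delta\;\dd x\wedge\dd y~.
\end{equation}
In particular $T$ is locally invertible, which makes $x$ and $y$ local functions on
$\cX^\circ$. Set
\begin{equation}\label{omega}
\omega=xy\,\rho+\Delta\Big(\frac{i\,\del x\wedge\delb x}{X}
+\frac{i\,\del y\wedge\delb y}{Y}\Big)~.
\end{equation}

\begin{lemma}\label{lem:local}
The form $\omega$ is K\"ahler and $\omega^{n+2}\doteq\Omega\wedge\bar\Omega$, so that $\omega$
is Ricci-flat. Moreover $\omega=x_0y_j\,\rho+i\del\delb\phi_j$, where
\begin{equation}\label{phi}
\dd\phi_j=(x-\beta y_j)(x-x_0)\frac{\dd x}{X}+(x_0-\beta y)(y-y_j)\frac{\dd y}{Y}~.
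\end{equation}
\end{lemma}

\begin{proof}
Define $s,t$ by $t_j=\lambda_js+\kappa_jt$ for both $j$. Then $i\del\delb s=0$ and
$i\del\delb t=\rho$. Equation (\ref{T}) says that $\dd s=x\,\dd x/X-y\,\dd y/Y$ and
$\dd t=-\beta\,\dd x/X+\dd y/Y$. Hence
\begin{equation}\label{inverse}
\Delta\frac{\dd x}{X}=\dd s+y\,\dd t~,\qquad \Delta\frac{\dd y}{Y}=\beta\,\dd s+x\,\dd t~,
\end{equation}
and $\dd\phi_j=(x+\beta y-x_0-\beta y_j)\,\dd s+(xy-x_0y_j)\,\dd t$. It follows that
\[
i\del\delb\phi_j=(xy-x_0y_j)\rho+i\del x\wedge(\delb s+y\,\delb t)
+i\del y\wedge(\beta\,\delb s+x\,\delb t)=\omega-x_0y_j\,\rho~.
\]
The form $\omega$ is positive because $\del x,\del y$ are independent along the fibres.
Finally, by (\ref{key}),
\begin{align*}
\omega^{n+2}&\doteq(xy)^n\frac{\Delta^2}{XY}\,\rho^n\wedge
\del x\wedge\del y\wedge\delb x\wedge\delb y\\
&\doteq e^{t_1+t_2}\rho^n\wedge\del t_1\wedge\del t_2\wedge\delb t_1\wedge\delb t_2
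\;\doteq\;\Omega\wedge\bar\Omega~.
\end{align*}
The last step uses $e^{t_1+t_2}=|z_1z_2|^2e^f$, and $\del t_j=\dd z_j/z_j$ modulo forms on $V$.
\end{proof}

\subsection{Asymptotic structure}\label{sec:cone}

With $\dd^c=i(\delb-\del)$, put
\[
\theta=\dd^ct~,\qquad\eta=\dd^cs+y\,\theta~,\qquad g_F=\frac{\dd y^2}{Y}+Y\theta^2~.
\]
By (\ref{inverse}),
\begin{equation}\label{dc}
\dd^cx=\frac{X}{\Delta}\,\eta~,\qquad \dd^cy=Y\theta+\frac{\beta Y}{\Delta}\,\eta~.
\end{equation}
The metric $g$ of $\omega$ is therefore given by
\begin{equation}\label{g}
2g=2xy\,g_\rho+\frac{\Delta}{X}\,\dd x^2+\Delta\,g_F+2\beta\,\eta\cdot Y\theta
+\frac{X+\beta^2Y}{\Delta}\,\eta^2~.
\end{equation}
For $x_0=\beta=0$ we have $X=x^2/(n+2)$, and $g$ is the cone $g_C=\dd R^2+R^2g_L$ with
\begin{equation}\label{gL}
R^2=2(n+2)x~,\qquad 4(n+2)\,g_L=2y\,g_\rho+g_F+\frac{\eta^2}{n+2}~.
\end{equation}
This $g_L$ is the local Sasaki-Einstein metric of \cite{GMSW}. To obtain the form in
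\cite[\S2.3]{MS}, put $g_\rho=2(n+1)g_V$, $\dd^cs=2(n+1)\dd\tau$ and
$\theta=2(n+1)(\dd\psi+A)$. The functions called $y$ and $Y$ there are our $1-y$ and $(n+1)Y$.

\section{Global analysis}

\subsection{Zeroes of the metric functions}\label{sec:zeroes}

\begin{lemma}\label{lem:roots}
There is a unique pair $0<y_1<1<y_2$ with $\kappa_1/y_1+\kappa_2/y_2=1$ and $Q(y_2)=0$.
\end{lemma}

\begin{proof}
The pairs satisfying the first condition are $1/y_1=1+\epsilon\kappa_2$,
$1/y_2=1-\epsilon\kappa_1$, with $0<\epsilon<1/\kappa_1$. The substitution $1/u=1+\epsilon v$ gives
\[
Q(y_2)=\epsilon^2\int_{-\kappa_1}^{\kappa_2}\frac{v\,\dd v}{(1+\epsilon v)^{n+3}}~.
\]
For each $v\ne0$ the integrand decreases strictly with $\epsilon$. The integral equals
$(\kappa_2^2-\kappa_1^2)/2>0$ at $\epsilon=0$, and tends to $-\infty$ as $\epsilon\to1/\kappa_1$.
\end{proof}

We fix this pair. Since $Q'=y^n(1-y)$, the only zeroes of $Y$ in $[y_1,\infty)$ are $y_1$ and
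$y_2$. Both are simple, and $Y>0$ between them. Next, for $0\le r\le k/I$, we set
\[
x_0=\frac{\kappa_2-r/p}{\kappa_2-\lambda_2}~,\qquad\beta=x_0-1~.
\]
The denominator is positive, so $x_0\ge0$, with equality exactly when $r=k/I$. These values
solve the linear equations
\begin{equation}\label{linear}
\lambda_j(x_0-\beta y_j)=r_j/p~.
\end{equation}
Because $x_0-\beta=1$, the function $X$ is positive for $x>x_0$ and has a simple zero at $x_0$.
This holds also for $x_0=0$, when $X=x/(n+1)+x^2/(n+2)$. From now on $(x,y)$ ranges over
\[
S=[x_0,\infty)\times[y_1,y_2]~.
\]
By (\ref{linear}), $\Delta>0$ on $S$, except at the corner $(x_0,y_2)$ when $r=0$. So $T$ is
defined on the interior of $S$.

\subsection{Regularity}

\begin{proposition}\label{prop:global}
Suppose that $T$ extends to a local homeomorphism $S\to B_r$. Then the extension is a
homeomorphism. Consequently $x$ and $y$ are continuous functions on $\cX_r$, the function $x$
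is proper, and $\omega$ is defined on all of $\cX^\circ$. Wherever $\omega$ extends smoothly in a
chart of $\cX_r$, the extension is a Ricci-flat K\"ahler form.
\end{proposition}

\begin{proof}
By (\ref{T}) we have $t_j=a_j(x)+b_j(y)$. Here $a_j\to\infty$ as $x\to\infty$, since
$X\sim x^2/(n+2)$. Also $b_1$ is bounded on $(y_1,1]$ and $b_2$ is bounded on $[1,y_2)$. Thus
$e^{t_1}+e^{t_2}\to\infty$ as $x\to\infty$, uniformly in $y$, and the map $S\to B_r$ is proper.
A proper local homeomorphism is a covering. Since $S$ is connected and $B_r$ is simply connected,
it is a homeomorphism.

By continuity, a smooth extension of $\omega$ is closed and semi-positive, and satisfies
$\omega^{n+2}\doteq\Omega\wedge\bar\Omega$. As $\Omega$ has no zeroes, the extension is positive
and Ricci-flat.
\end{proof}

\begin{proposition}\label{prop:cone}
Suppose in addition that $x$, $y$ and $\omega$ are smooth on $\{x>x_0\}$. Then $g$ is asymptotic
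to the cone over $Y^{p,k}(V)$.
\end{proposition}

\begin{proof}
Let $L=\{x=x_0+1\}\subset\cX_0\setminus V$. Multiplying each $z_j$ by
$e^{(a_j(x)-a_j(x_0+1))/2}$ gives a diffeomorphism $(x_0,\infty)\times L\to\{x>x_0\}$ that
preserves $y$, $w$ and $\arg z_j$. The tensors $\eta$, $Y\theta$ and $g_F$ involve only these
variables, so they are pulled back from $L$. They are smooth on all of $L$: the first two by
(\ref{dc}), and then the third by (\ref{g}). Hence $g_L$ is smooth. It is positive definite,
because $(Y\theta)^2\le Yg_F$ shows that $g|_L$ is bounded by a multiple of $g_L$. Now
\[
2(g-g_C)=\Big(\frac{x^2\Delta}{X}-(n+2)x\Big)\frac{\dd x^2}{x^2}-\beta y\,g_F
+2\beta\,\eta\cdot Y\theta+\Big(\frac{X+\beta^2Y}{\Delta}-\frac{x}{n+2}\Big)\eta^2~.
\]
Since $(n+2)X/x^2$ is a polynomial in $1/x$ with constant term $1$, each coefficient is a smooth
function of $(1/x,y)$ up to $1/x=0$. So $g-g_C$ and all its derivatives are bounded in the
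cylindrical metric $g_C/R^2$. This is the required decay.

It remains to recognise $L$. The circle action
$(z_1,z_2)\mapsto(e^{-i\alpha/p}z_1,e^{i\alpha/p}z_2)$ on $L$ is free. Its quotient is
$K_V\times_{U(1)}S^2$, with latitude $y$ and longitude $\arg(z_1z_2)=(n+1)(\tau+\psi)$. The fibre
angles $\arg z_2^p$ and $\arg z_1^{-p}$ over the two hemispheres differ by $p$ times the longitude.
So this circle bundle has Chern number $p$ on $S^2$, and over the section $y=y_2$, where $z_1=0$,
it is the circle bundle of $K_V^{k/I}$. The first condition in Lemma \ref{lem:roots} reads
$k/(pI)=y_2(1-y_1)/(y_2-y_1)$. This bundle, with the metric (\ref{gL}) and this condition on the
roots, is by definition $Y^{p,k}(V)$; see \cite{GMSW} and \cite[\S3.2]{MS}.
\end{proof}

Since $x$ is proper and the end is conical, $g$ is complete as soon as it extends over
$\{x=x_0\}$. For each $r$ it therefore remains to invert $T$ locally along the boundary of $S$,
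and to see that a potential is smooth there.

\section{Canonical resolutions}

\subsection{Partial resolutions I: $0<r<k/I$}\label{sec:canonical}

We begin with a computation valid for $0<r\le k/I$. Let $S_j$ be $S$ with the edge $y=y_{3-j}$
removed. The forms $(x-x_0)\,\dd x/X$ and $(y-y_j)\,\dd y/Y$ are smooth on a neighbourhood of $S_j$.
By (\ref{phi}), so is $\phi_j$. The same holds for $h_j=\log P-pt_j/r_j$, because (\ref{T}),
(\ref{linear}) and $x_0-\beta=1$ give
\[
\dd h_j=\Big(1-\frac{p\lambda_j}{r_j}\Big)(x-x_0)\frac{\dd x}{X}
+\frac{p\lambda_j}{r_j}\,(y-y_j)\frac{\dd y}{Y}~.
\]
By (\ref{norms}) and (\ref{key}), the map $T$ is given in the $j$th chart by
\begin{equation}\label{chartmap}
\|\zeta_j\|^2=Q(y)\,e^{h_j}~,\qquad\|\chi_j\|^2=P(x)\,e^{-h_j}~,
\end{equation}
and its Jacobian is
\begin{equation}\label{jac}
\dd\|\zeta_j\|^2\wedge\dd\|\chi_j\|^2\doteq(xy)^n\Delta\;\dd x\wedge\dd y~.
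\end{equation}

Now let $r<k/I$, so that $x_0>0$. The map (\ref{chartmap}) is smooth on a neighbourhood of $S_j$,
and (\ref{jac}) has no zeroes on $S_j$. Near any point of $S_j$, that set is cut out by the
conditions $P,Q\ge0$, which say that the image lies in the closed quadrant. By the inverse function
theorem, $T$ extends to a local homeomorphism $S=S_1\cup S_2\to B_r$, and $x,y$ are smooth functions
of $\|\zeta_j\|^2,\|\chi_j\|^2$. Hence $x$, $y$, $\phi_j$ and
$\omega=x_0y_j\rho+i\del\delb\phi_j$ are smooth in the $j$th orbifold chart of $K_M$. Propositions
\ref{prop:global} and \ref{prop:cone} now give the metric in Theorem \ref{thm:canonical}.

To see that $M$ is Fano, regard the orbifold bundle $K_M^{-1}$ as a $\mathbb{Q}$-line bundle on the
underlying variety $\mathbb{P}_V(\mathcal{O}\oplus K_V^{m/I})$. It has degree $1/r_1+1/r_2>0$ on the
fibres. By (\ref{charts}), its restriction to the section $\zeta_j=0$ is the ample bundle
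$K_V^{-p\kappa_j/r_j}$. It is thus a positive power of $\mathcal{O}(1)$ for a direct sum of two ample
$\mathbb{Q}$-line bundles on $V$. Such a sum is ample \cite[\S6.2]{Laz}, so $K_M^{-1}$ is ample.
Theorem \ref{thm:canonical} is proved.

\subsection{Smooth resolutions: $p=2$}

For $p=2$, $r=1$ and $k=m+I$, both groups $\Z_{r_j}$ are trivial. This is Corollary
\ref{cor:canonical}.

\section{Small resolutions}

\subsection{Partial resolutions II: $r=k/I$}

Let $k=Id$ and $r=d$. Then $m=0$, so $M=W\times V$ and $K_M=K_W\times_{U(1)}K_V$. The space in
Theorem \ref{thm:flip} is obtained by collapsing each copy of $V$ in the zero section, and its charts
are $(\C\times\C_V)/\Z_{r_j}$. Here $\|\zeta_j\|=|\zeta_j|$, and $\|\chi_j\|^2=|\chi_j|^2e^f$ is the
squared norm on $K_V$. Put
\[
\varrho=\|\chi_j\|^{2/(n+1)}~,\qquad\omega_0=i\del\delb\big(|\zeta_j|^2+\varrho\big)~.
\]
Then $\omega_0$ is the product of the flat metric on $\C$ with the Ricci-flat cone metric on $\C_V$.
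From $i\del\delb\varrho=\varrho^{-1}i\del\varrho\wedge\delb\varrho+\varrho\,\rho/(n+1)$ we read off that
$\omega_0^{n+2}\doteq\Omega\wedge\bar\Omega$ and $|\del\varrho|^2_{\omega_0}\doteq\varrho$.

Now $x_0=0$, so $P$ vanishes to order $n+1$ at $x_0$. By (\ref{chartmap}), $\varrho$ is $x$ times a
smooth positive function on $S_j$. By (\ref{jac}),
\[
\dd|\zeta_j|^2\wedge\dd\varrho\doteq(xy/\varrho)^n\Delta\;\dd x\wedge\dd y~,
\]
which again has no zeroes on $S_j$. The argument of section \ref{sec:canonical} applies with $\varrho$
in place of $\|\chi_j\|^2$. It shows that $T$ extends to a local homeomorphism $S\to B_r$, and that
$x$, $y$ and $\phi_j$ are smooth functions of $(|\zeta_j|^2,\varrho)\in[0,\infty)^2$. By Propositions
\ref{prop:global} and \ref{prop:cone}, $\omega$ is a smooth Ricci-flat K\"ahler form away from the
tips, with the required asymptotics.

Write $\phi_j=\Phi(|\zeta_j|^2,\varrho)$. Since $\omega=i\del\delb\phi_j$, the chain rule gives
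\begin{equation}\label{tip}
\omega=i\del\delb\,\Phi(|\zeta_j|^2,0)+\Phi_\varrho(|\zeta_j|^2,0)\,i\del\delb\varrho+O(\varrho^{1/2})~,
\end{equation}
where the error is measured by $\omega_0$ and is locally uniform in $\zeta_j$. In particular $\omega$
is locally bounded by a multiple of $\omega_0$. The two forms have proportional volume forms, so they
are locally uniformly equivalent. Hence the first term of (\ref{tip}) is a smooth K\"ahler orbifold
metric on $W$, and $\Phi_\varrho(|\zeta_j|^2,0)>0$. The equivalence also shows that the distance
function extends across the tips and induces the usual topology, so the space is complete. This proves
Theorem \ref{thm:flip}.

\subsection{Partial resolutions III: $r=0$}

Here (\ref{linear}) gives $x_0=\beta y_2$, with $\beta=1/(y_2-1)>0$. Put
$\tx=x/\beta\in[y_2,\infty)$. Since $Q(y_2)=0$ we have $X(x)=-\beta^2Y(\tx)$, and (\ref{T}) and
(\ref{phi}) become symmetric in $\tx$ and $y$:
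\begin{align*}
\dd t_j&=F_j(\tx)\,\dd\tx+F_j(y)\,\dd y~,& F_j(u)&=\lambda_j(y_j-u)/Y(u)~,\\
\dd\phi_1&=F_0(\tx)\,\dd\tx+F_0(y)\,\dd y~,& F_0(u)&=\beta(u-y_1)(y_2-u)/Y(u)~.
\end{align*}
We therefore use symmetric functions as coordinates. With $\Pi(u)=(u-\tx)(u-y)$, let
\[
\ell_1=-\Pi(y_2)~,\qquad\ell_2=\Pi(y_1)~,\qquad\mbox{so that}\quad
\dd\ell_1\wedge\dd\ell_2\doteq\Delta\,\dd x\wedge\dd y~.
\]
A real monic quadratic $\Pi$ is determined by $\ell_1,\ell_2$. Both are non-negative exactly when its
roots are real and satisfy $y_1\le y\le y_2\le\tx$. So $(\ell_1,\ell_2)$ is a homeomorphism from $S$
onto $[0,\infty)^2$.

If $G$ is real analytic on $[y_1,\infty)$, then $G(\tx)+G(y)$ is an analytic function of
$(\ell_1,\ell_2)$ near every point of the closed quadrant. Indeed, for a small contour around the
segment $[y,\tx]$,
\[
G(\tx)+G(y)=\frac1{2\pi i}\oint G(u)\,\frac{\Pi'(u)}{\Pi(u)}\,\dd u~.
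\]
The function $F_0$ has no pole in $[y_1,\infty)$. The only pole of $F_j$ there is at $y_{3-j}$. It is
simple with residue $1$, because $F_1+F_2=Q'/Q$ and $F_{3-j}$ is regular at that point. Hence $\phi_1$
and $H_j=t_j-\log\ell_j$ are analytic in $(\ell_1,\ell_2)$. By (\ref{key}),
\[
\|z_j\|^2=\ell_j\,e^{H_j}~,\qquad
\dd\|z_1\|^2\wedge\dd\|z_2\|^2\doteq(xy)^n\,\dd\ell_1\wedge\dd\ell_2~.
\]
Since $xy>0$ on $S$, the inverse function theorem applies once more. The map $T$ extends to a local
homeomorphism $S\to B_0$, and $\ell_1,\ell_2$ are smooth functions of $\|z_1\|^2,\|z_2\|^2$. So $\phi_1$
and $\omega=x_0y_1\rho+i\del\delb\phi_1$ are smooth in the orbifold charts of $\cX_0$. On $\{x>x_0\}$ the
roots of $\Pi$ are distinct, so $x$ and $y$ are smooth there as well. Propositions \ref{prop:global} and
\ref{prop:cone} now give Theorem \ref{thm:small}.

\subsection{Smooth resolutions: $p=1$}

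For $p=1$ and $k=I-m$ we have $\cX_0=K_V^{m/I}\oplus K_V^{(I-m)/I}$. This is Corollary \ref{cor:small}.

\appendix
\section{The limit $\beta=0$}

Nothing here is needed for the proofs. The radial coordinate of \cite{MS} is $1-x/\beta$ in our
notation, and the two branches treated there correspond to the two signs of $\beta$. By (\ref{linear}),
$\beta=0$ exactly when $r/p=\lambda_2$. This is the case in which the denominator vanishes in the formula
for the root $x_\pm$ in \cite[\S5.1]{MS} (we refer to the arXiv version). It is set aside there, but it
does occur within the hypotheses of Theorem \ref{thm:canonical}. For example, take $V=\mathbb{CP}^1$ and
$(p,k,r)=(35,60,21)$. Then
\[
\kappa_2=\tfrac67~,\qquad y_1=\tfrac5{14}~,\qquad y_2=\tfrac{10}7~,\qquad
\lambda_2=\tfrac35=\tfrac rp~.
\]
When $\beta=0$, the metric induced on $M$ is a multiple of the transverse K\"ahler-Einstein metric of
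$g_L$, and (\ref{g}) is the Calabi ansatz over $M$. Section \ref{sec:canonical} never divides by $\beta$,
so it covers this case along with the others.

\end{document}
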